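\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb R}\def\T{\mathbb T}\def\K{\mathbb K}\def\Z{\mathbb Z}
\def\E{\mathbb E}\def\p{\mathbb P}\def\HH{\mathbb H}
\def\F{\mathcal F}\def\D{\mathcal D}\def\Q{\mathcal Q}\def\A{\mathcal A}
\def\LL{\mathcal L}\def\G{\mathcal G}\def\PP{\mathcal P}\def\TT{\mathcal T}
\def\NN{\mathcal N}\def\MM{\mathcal M}\def\I{\mathbf I}\def\rr{\mathbf r}
\def\dd{\,\mathrm d}\def\Hdiv{H_{\rm div}}\def\OPS{\mathrm{OP}\mathbf S}
\DeclareMathOperator{\Div}{div}\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{\textbf{(\arabic*)}},leftmargin=0.9cm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Hypothesis}{Assumption}[section]
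\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}
\title{\textbf{Stochastic Euler Equations: Sharp Well-posedness under Pseudo-differential Noise and Ergodicity under Unbounded Forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the compressible and incompressible Euler equations on $\R^d$ and $\T^d$, driven by Stratonovich and Marcus noise with pseudo-differential amplitudes and by nonlinear It\^o noise. We prove local well-posedness in $H^s$ for every $s>d/2+1$, whatever the order of the amplitudes. Solutions are c\`adl\`ag in $H^s$ and depend continuously on the data in $H^s$. The L\'evy measure is arbitrary, and the pressure may be any smooth function with positive derivative. The It\^o coefficient must be locally Lipschitz in $H^s$ and in one space $H^\theta$ with $0\le\theta\le s-1$. An example of non-uniqueness shows that the bound $s-1$ is sharp. This gives the optimal Sobolev range for the local theorems of Karlsen, Tang and Wang.

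For the damped Euler equations on $\T^2$ with additive Gaussian or L\'evy noise, we prove that large damping yields a unique invariant measure, which attracts the law of every solution with bounded initial vorticity. This answers Shirikyan's question for large damping. The case of small damping and non-degenerate noise remains open.
\end{abstract}

\noindent\textbf{2020 AMS subject classification:} Primary 60H15, 35Q31; Secondary 35S10, 37L40.

\noindent\textbf{Keywords:} Euler equations; Pseudo-differential noise; Marcus integral; Hadamard well-posedness; Non-uniqueness; Invariant measure.

\section{Introduction: Overview of the Results}

Let $\K=\R$ or $\T=\R/2\pi\Z$, and let $d\ge2$. We study two models of an ideal fluid on $\K^d$, forced by Brownian motions $W,\widetilde W$ and a pure-jump L\'evy process $L$. The first is the barotropic system
\begin{equation}\label{comp}
\left\{\begin{aligned}
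&\mathrm d\rho+\Div(\rho u)\dd t=0,\qquad \rho>0,\\
&\mathrm du+\Big[(u\cdot\nabla)u+\frac{\nabla P(\rho)}{\rho}\Big]\dd t=\Q_1u\circ\mathrm dW+\Q_2u\diamond\mathrm dL+h(t,\rho,u)\dd\widetilde W .
\end{aligned}\right.
\end{equation}
The second is the incompressible system with damping $\Gamma\ge0$, written with the Leray projection $\Pi$:
\begin{equation}\label{incomp}
\mathrm du+\big[\Pi(u\cdot\nabla)u+\Gamma u\big]\dd t=\Pi\Q_1u\circ\mathrm dW+\Pi\Q_2u\diamond\mathrm dL+\widetilde h(t,u)\dd\widetilde W .
\end{equation}
The symbols $\circ$ and $\diamond$ denote Stratonovich and Marcus integration. The amplitudes $\Q_1,\Q_2$ are nearly skew-adjoint operators of order at most $\zeta$.

\subsection{Local-in-time Theory}

Karlsen, Tang and Wang \cite[Theorems 5.1 and 7.1]{KTW} constructed unique maximal $H^s$ solutions of both systems for
\begin{equation}\label{old}
s>\frac d2+p+\max\{3\zeta,1\}.
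\end{equation}
Here $p\ge1$, and the It\^o coefficient is locally Lipschitz in $H^\sigma$ for $\sigma>d/2+p$, with growth controlled by the $W^{p,\infty}$ norm. Their solutions are shown to be c\`adl\`ag in $H^{s'}$ for $s'<s$, and the jumps of $L$ are bounded by one. We improve these theorems in the following ways.

$\bullet$ Both systems are well-posed for every $s>d/2+1$, independently of $\zeta$, if the It\^o coefficient is locally Lipschitz in $H^s$ and in some $H^\theta$ with $0\le\theta\le s-1$ (Theorems \ref{T-comp} and \ref{T-inc}). For transport noise and a pointwise It\^o coefficient, \eqref{old} requires $s>d/2+4$. The exponent $d/2+1$ cannot be reached even without noise, since the incompressible equations are ill-posed there for $d=2,3$ \cite{BL}.

$\bullet$ For the full class of It\^o coefficients in \cite{KTW}, we obtain the range $s>d/2+p+1$. This range is exact: uniqueness can fail at $s=d/2+p+1$ (Theorem \ref{T-sharp}).

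$\bullet$ The paths are c\`adl\`ag in $H^s$, and the solution depends continuously on the data in $H^s$. In particular, the Markov semigroups of \cite[Theorem 7.2]{KTW} are Feller in the norm topology. Only a restricted Feller property in a weaker metric is proved there.

$\bullet$ The L\'evy measure is arbitrary. The only condition on the smooth pressure is $P'>0$, on $\R^d$ as well as on $\T^d$. In \eqref{incomp}, first-order amplitudes with scalar principal part need not preserve divergence-free fields.

\subsection{Long-time Behavior under Additive Forcing}

Shirikyan asked whether the randomly forced damped Euler equations on $\T^2$ have a unique invariant measure that attracts all solutions; see \cite[Problem 1]{KTW}. The answer in \cite[Theorem 7.2]{KTW} concerns multiplicative noise. Its hypotheses force $\widetilde h(0)=0$, and the unique invariant measure is $\delta_0$. Bai, Feng and Zhao \cite{BFZ} later proved exponential mixing for bounded additive forcing and large damping.

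In Theorem \ref{T-erg} we prove uniqueness and convergence for unbounded additive noise and large damping. The noise may be any sufficiently regular Wiener process, or more generally a L\'evy process with an exponential moment. For a Wiener process of intensity $\mathcal E$, the condition is $\Gamma\ge C\mathcal E^{1/3}$. We do not settle the problem for small damping.

\subsection{Outline of the Paper}

Section \ref{S-ideas} explains the methods and their sources, and Section \ref{S-not} fixes notation. Section \ref{S-lin} treats the linear equation. Section \ref{S-abs} proves well-posedness for symmetric hyperbolic systems. Sections \ref{S-comp} and \ref{S-inc} contain the results on compressible and incompressible flows. Section \ref{S-open} discusses what remains open, and the appendix collects standard estimates.

\section{Difficulties, Main Ideas, and Related Work}\label{S-ideas}

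$\bullet$ \textbf{\textit{Loss of derivatives.}} The term $3\zeta$ in \eqref{old} comes from comparing the Marcus flows of two mollified amplitudes. We leave the amplitudes unchanged. The noise enters the energy balance only through quadratic forms that are bounded on $H^s$, by the cancellation estimates of \cite{Tang,KTW}. This leads to an energy identity in $H^s$ for solutions that lie only in $H^s$. Applied to high frequencies, together with Kato's splitting of the quasilinear term \cite{Kato}, the identity gives continuous dependence.

$\bullet$ \textbf{\textit{Truncation.}} For $s$ near $d/2+1$, differences of solutions are estimated in a space $H^\theta$ that does not control the $W^{1,\infty}$ norm. The usual cut-off in that norm is then not Lipschitz. We replace it by the nearest-point projection, in $H^\theta$, onto a ball of $H^s$.

$\bullet$ \textbf{\textit{Sharpness.}} A shear flow carried by a random uniform velocity reduces \eqref{comp} to a second-order stochastic differential equation. We solve it by the time change of Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS}, with a logarithmic modulus of continuity in place of their power.

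$\bullet$ \textbf{\textit{Unbounded forcing.}} The usual logarithmic bound for $\|\nabla u\|_{L^\infty}$ permits double exponential growth of the vorticity gradient after a large excursion of the noise, and linear damping does not compensate for it. We apply that bound to each term of Duhamel's formula separately, in the spirit of Vishik \cite{Vishik}. The result is a linear Volterra inequality for $\|\nabla u\|_{L^\infty}$. We then use the pull-back construction that Mattingly \cite{Mat} applied to large viscosity.

$\bullet$ \textbf{\textit{Related work.}} Local theories with It\^o noise of order zero are given in \cite{Kim,GV,BM}. For incompressible flow on the torus with rough transport noise, well-posedness holds at integer regularity $s\ge\lfloor d/2\rfloor+2$ \cite{CHLN}. The recent study \cite{AGMT} of a one-dimensional model with continuous pseudo-differential noise works with $s>3/2+\max\{2\zeta,1\}$, which still depends on the order. General pressure laws away from vacuum are classical in the deterministic theory \cite{Majda}. For the damped Euler equations with additive Gaussian noise, existence of an invariant measure is due to Bessaih and Ferrario \cite{BF}. Uniqueness with fractional dissipation is proved in \cite{CGV}.

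\section{Notation and Background}\label{S-not}

We put $\D^r\triangleq(\I-\Delta)^{r/2}$ and write $\|\cdot\|_r$ and $\langle\cdot,\cdot\rangle_r$ for the norm and inner product of $H^r=H^r(\K^d;\R^m)$. In Sections \ref{S-lin} and \ref{S-abs}, $\Pi$ denotes either the identity or the Leray projection. On the torus, the Leray projection also removes the mean. We set $\HH^r\triangleq\Pi H^r$ and $\HH^\infty\triangleq\bigcap_r\HH^r$, and write $\Hdiv^r$ for $\HH^r$ in the Leray case. Adjoints refer to the $L^2$ pairing of $\HH^r$ with $\HH^{-r}$.

The mollifier $J_n$ has symbol $j(\xi/n)$, where $j\in C_c^\infty(\R^d;[0,1])$ is even and equals one near the origin. The class $\OPS^r$ consists of the matrix pseudo-differential operators with symbols in $S^r_{1,0}$; see \cite{RT} for the calculus on $\R^d$ and $\T^d$. All operators preserve real-valued functions.

The filtration $(\F_t)$ satisfies the usual conditions. The real $(\F_t)$-Brownian motions $W,\widetilde W$ and the $(\F_t)$-Poisson random measure $\eta$ are independent. The intensity $\nu$ of $\eta$ is any L\'evy measure on $\R$, and $\widetilde\eta\triangleq\eta-\nu\otimes\mathrm dt$. We take $\mathrm dL=\int_{|l|\le1}l\,\widetilde\eta(\mathrm dl,\mathrm dt)+\int_{|l|>1}l\,\eta(\mathrm dl,\mathrm dt)$. With the group $U_l\triangleq e^{l\Q_2}$ of Lemma \ref{L-group}, the noise terms mean
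\begin{align*}
\Q_1X\circ\mathrm dW&\triangleq\tfrac12\Q_1^2X\dd t+\Q_1X\dd W,\\
\Q_2X\diamond\mathrm dL&\triangleq\int_{|l|\le1}(U_l-\I)X(t-)\,\widetilde\eta(\mathrm dl,\mathrm dt)+\int_{|l|\le1}(U_l-\I-l\Q_2)X\,\nu(\mathrm dl)\dd t\\
&\qquad+\int_{|l|>1}(U_l-\I)X(t-)\,\eta(\mathrm dl,\mathrm dt).
\end{align*}

\section{Cancellation Properties and the Linear Equation}\label{S-lin}

\subsection{Admissible Amplitudes}

A \emph{weight of order $2r$} is a scalar Fourier multiplier whose symbol is real, even and in $S^{2r}_{1,0}$. For a self-adjoint operator $E$ we write
\[
E[f]\triangleq\langle Ef,f\rangle_0,\qquad \delta_\Q E\triangleq E\Q+\Q^*E .
\]
For $f\in\HH^\infty$ we then have
\begin{equation}\label{forms}
\delta_\Q E[f]=2\langle E\Q f,f\rangle_0,\qquad \delta^2_\Q E[f]=2\langle E\Q^2f,f\rangle_0+2E[\Q f].
\end{equation}

\begin{Definition}
A linear operator $\Q$ is \emph{admissible} if the following hold.
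\begin{enumerate}
\item There is $\zeta\ge0$ such that $\Q:\HH^{r+\zeta}\to\HH^r$ is bounded for all $r\in\R$.
\item For all $r\in\R$, the operators $\delta_\Q E$ and $\delta_\Q^2E$ are bounded from $\HH^r$ to $\HH^{-r}$, uniformly over bounded families of weights $E$ of order $2r$.
\end{enumerate}
\end{Definition}

Part (1) of the next lemma is a version of \cite[Theorem 4.1]{KTW} for all real $r$.

\begin{Lemma}\label{L-ex}
The following operators are admissible on the scale $H^r$.
\begin{enumerate}
\item $\Q=\LL+\G$, where $\LL\in\OPS^1$ is diagonal, $\LL+\LL^*$ and $\G$ belong to $\OPS^0$, and the symbols of $\LL$ and $\G$ commute.
\item Any matrix Fourier multiplier whose symbol $q$ is measurable and polynomially bounded, with $q+q^*$ and $[q^*,q]$ bounded.
\end{enumerate}
Moreover, $\Pi\Q$ is admissible on the scale $\Hdiv^r$ in each of the following cases.
\begin{enumerate}[resume]
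\item $\Q$ is admissible on the scale $H^r$ and leaves $\Hdiv^\infty$ invariant.
\item $\Q$ is as in \textup{(1)} and $\LL$ is scalar.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $S\triangleq\Q+\Q^*$, so that $\delta_\Q E=[E,\Q]+SE$. In case (1), the symbolic calculus gives $\delta_\Q E=T+(\G+\G^*)E+T'$, where $T$ is diagonal of order $2r$ and $T'$ has order $2r-1$. The operators $[\G,\LL]$ and $[\G^*,\LL]=[\G,\LL]^*+[\G^*,\LL+\LL^*]$ have order zero. Hence $[\delta_\Q E,\LL]$ has order $2r$, and so has $\delta_\Q^2E$. These bounds involve only finitely many seminorms of $E$.

In case (2), $\delta_\Q E=SE$ and $\delta_\Q^2E=([\Q^*,\Q]+S^2)E$. Case (3) follows by restricting the forms \eqref{forms}.

In case (4), $\Pi\Q=\Q+[\Pi,\Q]$ on $\Hdiv^\infty$. The projection $\Pi$ is the sum of an element of $\OPS^0$ and an operator that maps $H^{-r}$ boundedly to $H^r$ for every $r$. Since $\LL$ is scalar, $[\Pi,\Q]$ has the same form. The smoothing part does not affect admissibility, so (1) and (3) apply to $\Q+[\Pi,\Q]$.
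\end{proof}

\begin{Remark}
Part (1) contains the classes $\mathbb A^\alpha$ of \cite{KTW}. Part (2) contains their classes $\mathbb B^\beta$ and $\mathbb M^\varsigma$: if $q=q_1+q_0$ with $q_1$ diagonal and $[q_1,q_0]=0$, then $[q^*,q]=[q_0^*,q_0]$. Part (3) covers their Assumption 7.1. Part (4) adds transport and Lie transport along non-constant vector fields.
\end{Remark}

\begin{Lemma}\label{L-group}
An admissible operator $\Q$ generates a strongly continuous group $e^{l\Q}$ on each $\HH^r$. These groups are consistent as $r$ varies.
\end{Lemma}

\begin{proof}
Taking $E=\D^{2r}$ gives $|\langle\Q f,f\rangle_r|\le c_r\|f\|_r^2$ on $\HH^{r+\zeta}$. Suppose that $g\in\HH^{-r}$ annihilates $(\lambda\pm\Q)\HH^\infty$. Then $f\triangleq\D^{-2(r+\zeta)}g$ lies in $\HH^{r+2\zeta}$, and
\[
0=\langle(\lambda\pm\Q)f,f\rangle_{r+\zeta}\ge(\lambda-c_{r+\zeta})\|f\|^2_{r+\zeta}.
\]
Thus $\lambda\pm\Q$ has dense range in $\HH^r$ for large $\lambda$. By the Lumer--Phillips theorem, the closure of $\Q|_{\HH^\infty}$ generates a group. For $f\in\HH^\infty$ and $r'\ge r+\zeta$, the orbit of $f$ in $\HH^{r'}$ is a classical solution in $\HH^r$. This gives consistency.
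\end{proof}

\subsection{The Energy Identity}

In the rest of this section, $\Q_1,\Q_2$ are admissible of order at most $\zeta$, and \emph{$\nu$ has bounded support}. Put $b\triangleq\int_{|l|>1}l\,\nu(\mathrm dl)$. Then $\Q_1X\circ\mathrm dW+\Q_2X\diamond\mathrm dL$ equals
\begin{align*}
\mathrm d\NN(X)\triangleq{}&\Big\{\tfrac12\Q_1^2+b\Q_2+\int(U_l-\I-l\Q_2)\,\nu(\mathrm dl)\Big\}X\dd t\\
&+\Q_1X\dd W+\int(U_l-\I)X(t-)\,\widetilde\eta(\mathrm dl,\mathrm dt).
\end{align*}
By Taylor's formula, this is defined in $\HH^{r-2\zeta}$ when $X$ is bounded in $\HH^r$. For a weight $E$ we set
\[
\mathsf J_lE\triangleq U_l^*EU_l-E,\qquad \mathsf LE\triangleq\tfrac12\delta_{\Q_1}^2E+b\,\delta_{\Q_2}E+\int(\mathsf J_lE-l\,\delta_{\Q_2}E)\,\nu(\mathrm dl).
\]
Fix $r\in\R$. For symmetric matrix fields $B=(B_1,\dots,B_d)$ of class $C_b^1$, let
\[
\TT_B\triangleq\D^{-r}\Pi\sum_jB_j\partial_j\D^r .
\]

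\begin{Lemma}\label{L-forms}
Let $E=\D^{2r}\PP^2$, where $\PP$ is one of $\I$, $J_n$, $\I-J_n$, $J_n-J_{n'}$. As operators from $\HH^r$ to $\HH^{-r}$, and uniformly in $\PP$ and $l\in\operatorname{supp}\nu$,
\[
\|\mathsf LE\|+\|\delta_{\Q_1}E\|\le C,\qquad\|\mathsf J_lE\|\le C|l|,\qquad\|\delta_{\TT_B}E\|\le C\|\nabla B\|_{L^\infty}.
\]
If $\PP$ tends strongly to $0$ or to $\I$, these operators converge strongly to the ones associated with the limit.
\end{Lemma}

\begin{proof}
These weights form a bounded family. The first two bounds follow from admissibility and the formulas
\[
\mathsf J_lE=\int_0^lU_a^*(\delta_{\Q_2}E)U_a\dd a,\qquad\mathsf J_lE-l\,\delta_{\Q_2}E=\int_0^l(l-a)U_a^*(\delta_{\Q_2}^2E)U_a\dd a .
\]
Since each $B_j$ is symmetric,
\[
\delta_{\TT_B}E=\D^r\Pi\sum_j\big(\PP[\PP,B_j]\partial_j+[\PP,B_j]\partial_j\PP-(\partial_jB_j)\PP^2\big)\D^r,
\]
and \eqref{fried} gives the last bound. Strong convergence holds on $\HH^\infty$, by dominated convergence in the integral against $\nu$. The uniform bounds extend it to $\HH^r$.
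\end{proof}

\begin{Lemma}[\textbf{Energy identity without loss}]\label{L-energy}
Let $\tau\le T$ be a stopping time. Let $X,f,g,B$ be progressively measurable, with
\[
\sup_{[0,\tau]}\|X\|_r+\int_0^\tau\big(\|f\|_r+\|g\|_r^2+\|B\|_{W^{1,\infty}}\big)\dd t<\infty\quad\text{a.s.}
\]
Suppose that, on $[0,\tau]$ and in some space $\HH^{r'}$,
\begin{equation}\label{lin}
\mathrm dX=(f-\TT_BX)\dd t+g\dd\widetilde W+\mathrm d\NN(X).
\end{equation}
\begin{enumerate}
\item The process $X$ is c\`adl\`ag in $\HH^r$ on $[0,\tau]$. For each $E$ in Lemma \ref{L-forms},
\begin{equation}\label{identity}
\begin{aligned}
\mathrm dE[X]={}&\big\{2\langle Ef,X\rangle_0+E[g]+(\mathsf LE-\delta_{\TT_B}E)[X]\big\}\dd t\\
&+\delta_{\Q_1}E[X]\dd W+2\langle Eg,X\rangle_0\dd\widetilde W+\int\mathsf J_lE[X(t-)]\,\widetilde\eta(\mathrm dl,\mathrm dt).
\end{aligned}
\end{equation}
\item Let $k,e\ge0$ be progressively measurable, with $\int_0^\tau k\dd t\le M$ for a constant $M$. Suppose that on $[0,\tau)$ we have $\|\nabla B\|_{L^\infty}\le k$, and that $\langle f,X\rangle_r$ and $\|g\|_r^2$ are both at most $k\|X\|_r^2+e$. Then
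\begin{equation}\label{est}
\E\sup_{[0,\tau]}\|X\|_r^2\le C_{M,T}\,\E\Big(\|X(0)\|_r^2+\int_0^\tau e\dd t\Big).
\end{equation}
The expectations may be restricted to any event in $\F_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If the weight $E$ has a compactly supported symbol, then $E[\cdot]$ is a bounded quadratic form on every $\HH^{r'}$. In this case \eqref{identity} is It\^o's formula, rearranged by \eqref{forms}.

Take $\PP=J_n-J_{n'}$ and let $n,n'\to\infty$. By Lemma \ref{L-forms} and dominated convergence, the initial value, the total variation of the drift and the predictable brackets of the martingales in \eqref{identity} tend to zero almost surely. Hence $\sup_{[0,\tau]}\|J_nX-J_{n'}X\|_r\to0$ in probability. Each $J_nX$ is c\`adl\`ag in $\HH^r$, and therefore so is $X$.

The same limit with $\PP=J_n$ proves \eqref{identity} for $\PP=\I$. The case $\PP=\I-J_n$ follows because \eqref{identity} is linear in $E$.

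For (2), take $\PP=\I$ and $Y=\|X\|_r^2$. The drift in \eqref{identity} is at most $C((1+k)Y+e)$, and the bracket has density at most $CY((1+k)Y+e)$. Lemma \ref{L-gron} gives \eqref{est}. The last assertion holds because \eqref{lin} may be multiplied by an $\F_0$-measurable indicator.
\end{proof}

\subsection{Solvability}

\begin{Lemma}\label{L-exist}
Let $X_0\in L^2(\Omega,\F_0;\HH^r)$, and let $f,g\in L^2(\Omega\times[0,T];\HH^r)$ be progressively measurable. Then \eqref{lin} with $B=0$ has a unique c\`adl\`ag solution in $\HH^r$ starting from $X_0$, and
\[
\E\sup_{[0,t]}\|X\|_r^2\le C_T\,\E\Big(\|X_0\|_r^2+\int_0^t(\|f\|_r^2+\|g\|_r^2)\dd t'\Big),\qquad t\le T.
\]
\end{Lemma}

\begin{proof}
The estimate and uniqueness follow from \eqref{est}. By density, it suffices to construct a solution when the data are square integrable in $\HH^{r_1}$, where $r_1\triangleq r+2\zeta$.

Let $S_n$ be the Fourier projection onto $\{|\xi|\le n\}$. The equation
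\[
\mathrm dX_n=S_n\{f\dd t+g\dd\widetilde W+\mathrm d\NN(X_n)\},\qquad X_n(0)=S_nX_0,
\]
has bounded linear coefficients on $S_n\HH^0$, so it has a global solution. In It\^o's formula for $\|X_n\|_{r_1}^2$, the orthogonal projection $S_n$ drops out of the drift and decreases the quadratic variation terms. Thus
\[
\frac{\mathrm d}{\mathrm dt}\E\|X_n\|_{r_1}^2\le\E\big(2\langle f,X_n\rangle_{r_1}+\|g\|_{r_1}^2+\mathsf L\D^{2r_1}[X_n]\big).
\]
By Lemma \ref{L-forms}, the predictable processes $X_n(\cdot-)$ are bounded in $L^2(\Omega\times[0,T];\HH^{r_1})$. Let $\overline X$ be a weak limit point. Define $X$ by inserting $\overline X$ in the integrated right-hand side of \eqref{lin}. Then $X$ is c\`adl\`ag in $\HH^r$. The integrals are bounded linear maps of their integrands, so $X=\overline X$ almost everywhere. Hence $X$ is a solution.
\end{proof}

\section{Stochastic Symmetric Hyperbolic Systems}\label{S-abs}

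\subsection{Assumptions and Main Result}

Let $A_1,\dots,A_d$ be smooth functions on $\R^m$ with values in the symmetric $m\times m$ matrices. Put $\A(Y)X\triangleq\Pi\sum_jA_j(Y)\partial_jX+\Gamma X$, and consider
\begin{equation}\label{abs}
\mathrm dX+\A(X)X\dd t=\Q_1X\circ\mathrm dW+\Q_2X\diamond\mathrm dL+Z(t,X)\dd\widetilde W,\qquad X(0)=X_0 .
\end{equation}
We fix $s>d/2+1$ and write $\mathcal B_R\triangleq\{X\in\HH^s:\|X\|_s\le R\}$.

\begin{Hypothesis}\label{H-Z}
The map $Z:[0,\infty)\times\HH^s\to\HH^s$ is measurable. There are $\theta\in[0,s-1]$ and functions $k_R\in L^1_{\rm loc}([0,\infty))$ such that, for all $R\ge1$ and $X,Y\in\mathcal B_R$,
\[
\|Z(t,X)\|_s^2\le k_R(t),\qquad\|Z(t,X)-Z(t,Y)\|_r^2\le k_R(t)\|X-Y\|_r^2\quad\text{for }r\in\{\theta,s\}.
\]
\end{Hypothesis}

The next assumption is needed only for the blow-up criterion.

\begin{Hypothesis}\label{H-tame}
There is an integer $p$ with $0\le p<s-d/2$ such that $\|Z(t,X)\|_s^2\le k_R(t)(1+\|X\|_s^2)$ whenever $\|X\|_{W^{p,\infty}}\le R$.
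\end{Hypothesis}

\begin{Remark}\label{R-Z}
Let $Z(X)=Z_0+\Pi\Phi(X)$, where $Z_0\in\HH^s$ and $\Phi$ is a smooth pointwise nonlinearity with $\Phi(0)=0$. By \eqref{moser}, both assumptions hold with $\theta=p=0$, for every $s>d/2+1$. The coefficients in \cite[Assumptions 5.3 and 7.2]{KTW} satisfy both assumptions whenever $s>d/2+p+1$, with any $\theta\in(d/2+p,s-1]$.
\end{Remark}

\begin{Definition}\label{D-sol}
A \emph{maximal solution} consists of a stopping time $\tau^*>0$ and a progressively measurable $\HH^s$-valued process $X$ on $[0,\tau^*)$ with the following properties, almost surely. The path is bounded in $\HH^s$ on compact subintervals, equation \eqref{abs} holds in $\HH^{s-\max\{1,2\zeta\}}$, and $\limsup_{t\uparrow\tau^*}\|X(t)\|_s=\infty$ if $\tau^*<\infty$.
\end{Definition}

In the range \eqref{old}, the equation holds in $C(\K^d)$, and these are the classical solutions of \cite{KTW}.

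\begin{Theorem}[\textbf{Hadamard well-posedness}]\label{T-abs}
Let $s>d/2+1$, let $\Q_1,\Q_2$ be admissible, and let Assumption \ref{H-Z} hold. Let $X_0$ be any $\F_0$-measurable $\HH^s$-valued random variable.
\begin{enumerate}
\item Problem \eqref{abs} has a unique maximal solution $(X,\tau^*)$. Its paths are c\`adl\`ag in $\HH^s$ on $[0,\tau^*)$.
\item Suppose that $\F_0$-measurable data $X_{0,n}$ converge to $X_0$ in $\HH^s$ in probability. Then the corresponding solutions satisfy, for all $T,\varepsilon>0$,
\[
\lim_{n\to\infty}\p\Big(\{\tau^*>T\}\setminus\Big\{\tau_n^*>T,\ \sup_{[0,T]}\|X_n-X\|_s\le\varepsilon\Big\}\Big)=0 .
\]
\item Under Assumption \ref{H-tame}, almost surely on $\{\tau^*<\infty\}$,
\[
\sup_{t<\tau^*}\|X(t)\|_{W^{p,\infty}}+\int_0^{\tau^*}\|\nabla X(t)\|_{L^\infty}\dd t=\infty .
\]
\end{enumerate}
\end{Theorem}

\subsection{Proof of Theorem \ref{T-abs}}

Until Step 6 we assume that $\nu$ has bounded support. Let $Y,Y'\in\mathcal B_R$ and $0\le r\le s$. Integration by parts and \eqref{prod}, \eqref{comm}, \eqref{moser} give
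\begin{align}
|\langle\A(Y)X,X\rangle_r|&\le C_R\|X\|_r^2,&&X\in\HH^{r+1},\label{A1}\\
\|\A(Y)X\|_{r-1}&\le C_R\|X\|_r,&&X\in\HH^r,\label{A2}\\
\|(\A(Y)-\A(Y'))X\|_\theta&\le C_R\|Y-Y'\|_\theta\|X\|_s,&&X\in\HH^s.\label{A3}
\end{align}

\paragraph{Step 1: The Truncated Problem.}
The set $\mathcal B_R$ is closed and convex in $\HH^\theta$. Let $\pi:\HH^\theta\to\mathcal B_R$ be the nearest-point projection for the norm $\|\cdot\|_\theta$. It is $1$-Lipschitz in that norm, and hence Borel as a map into $\HH^s$. Put $\A_n(Y)\triangleq J_n\A(Y)J_n$ and consider
\begin{equation}\label{approx}
\mathrm dX_n=-\A_n(\pi X_n)X_n\dd t+Z(t,\pi X_n)\dd\widetilde W+\mathrm d\NN(X_n),\qquad X_n(0)=X_0\mathbf 1_{\{\|X_0\|_s<R\}}.
\end{equation}
The two nonlinear coefficients are Lipschitz on bounded subsets of $\HH^\theta$ and have linear growth. Picard iteration based on Lemma \ref{L-exist}, with the usual localization, gives a global solution with $\E\sup_{[0,T]}\|X_n\|_\theta^2<\infty$. Along this solution both coefficients lie in $L^2(\Omega\times[0,T];\HH^s)$. By Lemma \ref{L-exist}, $X_n$ is therefore c\`adl\`ag in $\HH^s$. From \eqref{A1} and \eqref{est},
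\begin{equation}\label{unif}
\sup_n\E\sup_{[0,T]}\|X_n\|_s^2\le C_{R,T}.
\end{equation}

By \eqref{A2} and the bound $\|(\I-J_n)f\|_{r-1}\le Cn^{-1}\|f\|_r$,
\begin{equation}\label{err}
\|(\A_n(Y)-\A(Y))X\|_{\theta-1}\le C_Rn^{-1}\|X\|_{\theta+1}.
\end{equation}
Let $n'\ge n$ and $D\triangleq X_n-X_{n'}$. Put $\tau\triangleq T\wedge\inf\{t:\|X_n\|_s+\|X_{n'}\|_s\ge N\}$. Since $\theta+1\le s$, we may pair the error \eqref{err} with $D\in\HH^{\theta+1}$. With \eqref{A1} and \eqref{A3}, this gives on $[0,\tau)$
\[
\big|\langle\A_n(\pi X_n)X_n-\A_{n'}(\pi X_{n'})X_{n'},D\rangle_\theta\big|\le C_{R,N}\big(n^{-1}+\|D\|_\theta^2\big).
\]
Hence $\E\sup_{[0,\tau]}\|D\|_\theta^2\le C_{R,N,T}/n$ by \eqref{est}. Also $\p(\tau<T)\le C_{R,T}N^{-2}$ by \eqref{unif}.

It follows that $X_n$ converges in probability in $\HH^\theta$, uniformly on bounded time intervals, to a process $X^R$. By Fatou's lemma, $\E\sup_{[0,T]}\|X^R\|_s^2<\infty$. By \eqref{A2}, \eqref{A3} and \eqref{err}, $X^R$ solves \eqref{approx} with $\A$ in place of $\A_n$.

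\paragraph{Step 2: Regularity of Paths.}
Take $r=s$ in the definition of $\TT_B$. Then
\begin{equation}\label{split}
\A(Y)X=\TT_{A(Y)}X+G(Y,X),\qquad G(Y,X)\triangleq\D^{-s}\Pi\sum_j[\D^s,A_j(Y)]\partial_jX+\Gamma X .
\end{equation}
By \eqref{comm} and \eqref{moser}, $G:\HH^s\times\HH^s\to\HH^s$ is Lipschitz on bounded sets. Lemma \ref{L-energy} now shows that $X^R$ is c\`adl\`ag in $\HH^s$. The same holds for any maximal solution: apply the lemma up to the stopping time $N\wedge\inf\{t:\|X\|_s>N\}$, which is smaller than $\tau^*$.

\paragraph{Step 3: Uniqueness and the Maximal Solution.}
Let $\sigma\le T$ be a stopping time. Suppose that $X$ and $X'$ solve the equation in \eqref{abs} on $[0,\sigma]$ and lie in $\mathcal B_R$ on $[0,\sigma)$. By \eqref{A1}, \eqref{A3} and \eqref{est},
\begin{equation}\label{stab}
\E\Big[\mathbf 1_{\{\sigma>0\}}\sup_{[0,\sigma]}\|X-X'\|_\theta^2\Big]\le C_{R,T}\,\E\big[\mathbf 1_{\{\sigma>0\}}\|X(0)-X'(0)\|_\theta^2\big].
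\end{equation}
This proves uniqueness.

Let $\tau_R\triangleq\inf\{t:\|X^R\|_s\ge R\}$ on $\{\|X_0\|_s<R\}$, and let $\tau_R\triangleq0$ elsewhere. On the first event, $X^R$ solves \eqref{abs} up to $\tau_R$. By \eqref{stab}, the times $\tau_R$ increase with $R\in\mathbb N$, and the processes $X^R$ define one solution $X$ on $[0,\tau^*)$, where $\tau^*\triangleq\lim_R\tau_R$. If $\tau_R<\infty$, right continuity gives $\|X(\tau_R)\|_s\ge R$, and also $\tau_{R'}>\tau_R$ for large $R'$. Thus $(X,\tau^*)$ is maximal.

\paragraph{Step 4: Continuous Dependence.}
Now let $X_n$ denote the solutions in part (2). Fix $R$ and $T$, and put
\[
D_n\triangleq X_n-X,\qquad\sigma_n\triangleq T\wedge\tau_R\wedge\inf\{t:\|D_n\|_s\ge1\},\qquad\Omega_n\triangleq\{\sigma_n>0\}\in\F_0 .
\]
By maximality, $\sigma_n<\tau^*\wedge\tau_n^*$. By \eqref{stab},
\begin{equation}\label{weak}
\E\Big[\mathbf 1_{\Omega_n}\sup_{[0,\sigma_n]}\|D_n\|_\theta^2\Big]\to0 .
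\end{equation}
With $E_N\triangleq\D^{2s}(\I-J_N)^2$ we have
\begin{equation}\label{three}
\|D_n\|_s^2\le3\|J_ND_n\|_s^2+3E_N[X]+3E_N[X_n].
\end{equation}
To estimate the last term, we measure the high frequencies of $X$ by
\begin{align*}
\varepsilon_N(t)\triangleq{}&\|(\mathsf LE_N-\delta_{\TT_{A(X)}}E_N)X\|_{-s}+\|(\delta_{\Q_1}E_N)X\|_{-s}+\int\|(\mathsf J_lE_N)X\|_{-s}^2\,\nu(\mathrm dl)\\
&+E_N[X]+E_N[G(X,X)]+\frac{E_N[Z(t,X)]}{1+k_{R+1}(t)} .
\end{align*}
This process does not depend on $n$. By Lemma \ref{L-forms}, it is uniformly bounded on $[0,\tau_R)$ and tends to zero pointwise as $N\to\infty$.

Let $t<\sigma_n$ and $k\triangleq1+k_{R+1}$. For any bounded self-adjoint $\mathsf R:\HH^s\to\HH^{-s}$, expanding $X_n=X+D_n$ gives
\[
|\mathsf R[X_n]|\le\|\mathsf R\|\,\|D_n\|_s^2+(R+2)\|\mathsf RX\|_{-s}.
\]
By Lemma \ref{L-forms}, replacing $A(X_n)$ with $A(X)$ in $\delta_{\TT_{A(X_n)}}E_N[X_n]$ produces an error of at most $C\|D_n\|_{W^{1,\infty}}$. The Lipschitz bounds for $G$ and $Z$ in $\HH^s$ give
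\[
E_N[X_n]+E_N[G(X_n,X_n)]+k^{-1}E_N[Z(t,X_n)]\le C(\|D_n\|_s^2+\varepsilon_N).
\]
We apply \eqref{identity} to $E_N[X_n]$, using \eqref{split}. By the preceding estimates, the drift and the density of the bracket are bounded, respectively, by
\[
Ck\big(\|D_n\|_s^2+\|D_n\|_{W^{1,\infty}}+\varepsilon_N\big)\qquad\text{and}\qquad Ck\big(\|D_n\|_s^4+\varepsilon_N\big).
\]
Here $C$ is independent of $n$ and $N$.

Put $I_N\triangleq\int_0^{T\wedge\tau_R}k\varepsilon_N\dd t$. In view of \eqref{three}, Lemma \ref{L-gron} applies to $Y=\mathbf 1_{\Omega_n}\|D_n\|_s^2$ and yields
\begin{align*}
\E\Big[\mathbf 1_{\Omega_n}\sup_{[0,\sigma_n]}\|D_n\|_s^2\Big]\le{}&C\,\E\Big[\mathbf 1_{\Omega_n}\Big(\|D_n(0)\|_s^2+\sup_{[0,\sigma_n]}\|J_ND_n\|_s^2+\int_0^{\sigma_n}k\|D_n\|_{W^{1,\infty}}\dd t\Big)\Big]\\
&+C\,\E\Big[\mathbf 1_{\{\tau_R>0\}}\Big(\sup_{[0,T\wedge\tau_R]}E_N[X]+I_N+I_N^{1/2}\Big)\Big].
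\end{align*}
For fixed $N$, the first expectation tends to zero as $n\to\infty$. This follows from \eqref{weak} and interpolation, since $s>d/2+1$ and $\|D_n\|_s\le1$ before $\sigma_n$.

The second expectation tends to zero as $N\to\infty$, by dominated convergence. Indeed, a c\`adl\`ag path on a compact interval has relatively compact range in $\HH^s$. Moreover $\|X\|_s\le CR$ on $[0,T\wedge\tau_R]$ when $\tau_R>0$, because each jump applies some $U_l$ with $l\in\operatorname{supp}\nu$.

So the left-hand side tends to zero. On $\{\tau_R>T\}$, the inequality $\sup_{[0,\sigma_n]}\|D_n\|_s<1$ forces $\sigma_n=T$. The part of this event outside $\Omega_n$ is contained in $\{\|D_n(0)\|_s\ge1\}$. Letting $R\to\infty$ proves part (2).

\paragraph{Step 5: The Blow-up Criterion.}
By \eqref{KP} and \eqref{moser},
\[
\|G(X,X)\|_s\le C(\|X\|_{L^\infty})(1+\|\nabla X\|_{L^\infty})\|X\|_s .
\]
Let $\sigma\triangleq M\wedge\inf\{t<\tau^*:\|X(t)\|_{W^{p,\infty}}+\int_0^t\|\nabla X\|_{L^\infty}\dd t'\ge M\}$. We apply \eqref{est} on $[0,\sigma\wedge\tau_R]$, using \eqref{split} and Assumption \ref{H-tame}. This gives
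\[
R^2\,\p(\tau_R\le\sigma,\ \|X_0\|_s\le M)\le C_M .
\]
Hence $\sigma<\tau^*$ almost surely on $\{\|X_0\|_s\le M\}$. Since $M$ is arbitrary, part (3) follows.

\paragraph{Step 6: Large Jumps.}
Let $\nu$ be arbitrary. For $\ell\in\mathbb N$, remove from $L$ all jumps of size greater than $\ell$, and let $T_\ell$ be the time of the first such jump. Then $T_\ell\uparrow\infty$ almost surely. Let $X^\ell$ be the maximal solution for the modified noise.

Take a solution driven by $L$, or by a modification with $\ell'>\ell$, and delete its jump at $T_\ell$. Up to $T_\ell$, the resulting process solves the same equation as $X^\ell$. By \eqref{stab}, it agrees with $X^\ell$ before $T_\ell$. Thus the $X^\ell$ define the unique maximal solution of \eqref{abs}. Parts (1)--(3) transfer to it because $\p(T_\ell\le T)\to0$ for each $T$. \qed

\section{Stochastic Compressible Case}\label{S-comp}

\subsection{Assumptions and Main Results}

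Fix a reference density $\bar\rho>0$ and define
\[
\mathcal U_R^s\triangleq\{(\rho,u):\|(\rho-\bar\rho,u)\|_s\le R,\ \rho\ge1/R\},\qquad\mathcal U^s\triangleq\bigcup_R\mathcal U_R^s .
\]
For $h:[0,\infty)\times\mathcal U^s\to H^s$, we read Assumptions \ref{H-Z} and \ref{H-tame} with $X=(\rho-\bar\rho,u)$, and require the bounds involving $k_R$ only for states with $\rho\ge1/R$. In Definition \ref{D-sol}, local boundedness means that the path stays in some $\mathcal U_R^s$ on each compact subinterval.

\begin{Theorem}[\textbf{Well-posedness for all smooth pressures with $P'>0$}]\label{T-comp}
Let $s>d/2+1$, and let $P\in C^\infty((0,\infty))$ satisfy $P'>0$. Let $\Q_1,\Q_2$ be admissible, and let $h$ satisfy Assumption \ref{H-Z}. Then, for $\F_0$-measurable data in $\mathcal U^s$, conclusions \textup{(1)--(3)} of Theorem \ref{T-abs} hold for \eqref{comp} with $X=(\rho-\bar\rho,u)$.
\end{Theorem}

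\begin{Remark}
Assumption 5.2 of \cite{KTW} requires, among other things, that $\rho P''/P'$ be bounded. It excludes, for example, $P=e^\rho$. For non-constant sound speed, their Theorem 5.1 takes the transformed density to be in $H^s$ and bounded away from zero, which is possible only on the torus. Theorem \ref{T-comp} has neither restriction.
\end{Remark}

\begin{Theorem}[\textbf{Sharpness}]\label{T-sharp}
Let $\K=\T$, $s>d/2+1$ and $\Q_1=\Q_2=0$, and let $P$ be arbitrary. There are $u_0\in H^s$ and an affine map $h=h(u)$, Lipschitz on $H^\sigma$ for every $\sigma>s-1$, with the following property. On a suitable stochastic basis, \eqref{comp} has two distinct global solutions, continuous in $H^s$, with initial value $(\bar\rho,u_0)$.
\end{Theorem}

\begin{Remark}
For $s=d/2+p+1$, this $h$ satisfies Assumption 5.3 of \cite{KTW} for every $\sigma>d/2+p$. The two solutions also lie in all lower Sobolev spaces. Together with Remark \ref{R-Z}, this shows that well-posedness for all coefficients in that class holds if and only if $s>d/2+p+1$.
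\end{Remark}

\subsection{Proof of Theorem \ref{T-comp}}

As in \cite{KTW}, we use the variable $\varrho=\rr(\rho)$ with $\rho\,\rr'(\rho)=\sqrt{P'(\rho)}$. We normalize it by $\rr(\bar\rho)=0$. For each integer $n$ with $1/n<\bar\rho<n$, put $I_n\triangleq\rr((1/n,n))$. Choose a smooth $\psi_n:\R\to[1/(2n),2n]$ equal to $\rr^{-1}$ on $I_n$.

Consider \eqref{abs} for the unknown $(\varrho,u)$, with $\Pi=\I$, $\Gamma=0$, amplitudes $\operatorname{diag}(0,\Q_i)$, and
\[
A_j=\begin{pmatrix}u_j&c_n(\varrho)e_j^T\\c_n(\varrho)e_j&u_j\I\end{pmatrix},\qquad c_n\triangleq\sqrt{P'\circ\psi_n},\qquad Z=\begin{pmatrix}0\\h(t,\psi_n(\varrho),u)\end{pmatrix}.
\]
By \eqref{moser}, $Z$ inherits the assumptions on $h$. Let $(V_n,\tau_n)$ be the maximal solution with datum $(\rr(\rho_0),u_0)$. The density equation contains no noise. By the ordinary chain rule, this $n$-th system is equivalent to \eqref{comp} as long as $\varrho$ takes values in $I_n$.

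Let $\sigma_n$ be the first time at which $\|V_n\|_s\ge n$, or the range of $\varrho$ ceases to be relatively compact in $I_n$. By \eqref{stab}, $V_n=V_{n+1}$ up to $\sigma_n$, and $\sigma_n\le\sigma_{n+1}$. We obtain a c\`adl\`ag solution of \eqref{comp} up to $\tau^*\triangleq\lim_n\sigma_n$. Since $\varrho$ is continuous in time with values in $L^\infty$, each finite $\sigma_n$ is smaller than $\tau^*$. Any other solution solves the $n$-th system until its density leaves $(1/n,n)$, so \eqref{stab} gives uniqueness.

Integration along characteristics gives
\[
\|\log(\rho(t)/\bar\rho)\|_{L^\infty}\le\|\log(\rho_0/\bar\rho)\|_{L^\infty}+\int_0^t\|\Div u\|_{L^\infty}\dd t'.
\]
Suppose that $\tau^*<\infty$. If $\int_0^{\tau^*}\|\nabla u\|_{L^\infty}\dd t=\infty$, maximality and the criterion (3) are immediate. Otherwise $\varrho$ stays in a compact subset of some $I_n$. Then $\|(\varrho,u)(\sigma_{n'})\|_s\ge n'$ for all $n'\ge n$, so $(\varrho,u)=V_n$ and $\tau^*=\tau_n$. Maximality and (3) now follow from Theorem \ref{T-abs} and \eqref{moser}.

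Finally, $\{\tau^*>T\}=\bigcup_n\{\sigma_n>T\}$. On $\{\sigma_n>T\}$, a solution of the $(n+1)$-th system that is sufficiently close to $V_{n+1}$ in $H^s$ keeps its first component in $I_{n+1}$ on $[0,T]$. It therefore solves \eqref{comp}. Thus part (2) also follows from Theorem \ref{T-abs} and \eqref{moser}. \qed

\subsection{Proof of Theorem \ref{T-sharp}}

\paragraph{Step 1: Reduction to a Second-order Equation.}
Let $c_k(u)$ be the coefficient of $\cos kx_2$ in the Fourier series of $u_1$. Define
\[
f(x)\triangleq\sum_{k\ge2}\frac{\cos kx}{k^{s+1/2}\log k},\qquad\Lambda(u)\triangleq\sum_{k\ge2}k^{s-3/2}(\log k)^3c_k(u).
\]
Then $f\in H^s(\T)$, and $\Lambda$ is bounded on $H^\sigma$ for every $\sigma>s-1$. We take $u_0\triangleq f(x_2)e_1$ and $h(u)\triangleq(\Lambda(u_0)-\Lambda(u))e_2$. The pair $\rho=\bar\rho$, $u=f(x_2-\xi_t)e_1+y_te_2$ solves \eqref{comp} provided that
\begin{equation}\label{sde}
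\mathrm d\xi=y\dd t,\quad\mathrm dy=\kappa(\xi)\dd\widetilde W,\quad\xi_0=y_0=0,\qquad\kappa(x)\triangleq\sum_{k\ge2}\frac{(\log k)^2}{k^2}(1-\cos kx).
\end{equation}
One solution is $\xi=y=0$. It remains to construct another.

The function $\kappa$ is continuous, periodic, and positive outside $2\pi\Z$. Summing over $1/|x|\le k\le2/|x|$ shows that $\kappa(x)\ge c|x|\log^2(1/|x|)$ for small $x$. Hence $\Psi(x)\triangleq\int_0^x\kappa^2$ is a homeomorphism of $\R$, comparable to $x$ at infinity, and
\begin{equation}\label{Psi}
|\Psi(x)|^{-1/3}\le\frac{C}{|x|\log^{4/3}(1/|x|)}\qquad\text{for small }x\ne0.
\end{equation}

\paragraph{Step 2: The Time Change.}
Let $\beta$ be a Brownian motion, and put
\[
\Theta_r\triangleq\int_0^r\beta_{r'}\dd r',\qquad\chi_r\triangleq\Psi^{-1}(\Theta_r),\qquad\mathfrak t_r\triangleq\int_0^r\kappa(\chi_{r'})^{-2}\dd r'.
\]
The variable $\Theta_r$ is centered Gaussian with variance $r^3/3$. Its density $\gamma_r$ satisfies $\int_0^r\gamma_{r'}(z)\dd r'\le C|z|^{-1/3}e^{-3z^2/(4r^3)}$. The substitution $z=\Psi(x)$ and \eqref{Psi} give
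\[
\E\,\mathfrak t_r=\int_\R\int_0^r\gamma_{r'}(\Psi(x))\dd r'\dd x<\infty .
\]
Since $\kappa$ is bounded, $\mathfrak t$ is a homeomorphism of $[0,\infty)$. Let $\vartheta$ be its inverse. For $\varepsilon>0$, the chain rule gives
\[
\int_0^{\Theta_r}\frac{\mathrm dz}{\kappa^2(\Psi^{-1}(z))+\varepsilon}=\int_0^r\frac{\beta_{r'}}{\kappa^2(\chi_{r'})+\varepsilon}\dd r'.
\]
Letting $\varepsilon\to0$, we find $\chi_r=\int_0^r\beta\dd\mathfrak t$.

Set $\xi_t\triangleq\chi_{\vartheta_t}$ and $y_t\triangleq\beta_{\vartheta_t}$. Then $\xi_t=\int_0^ty\dd t'$. In the time-changed filtration, $y$ is a continuous martingale with bracket $\vartheta_t=\int_0^t\kappa^2(\xi)\dd t'$. Also $\kappa(\xi_t)>0$ for almost every $t$, because $\mathfrak t$ is absolutely continuous. By L\'evy's characterization, $\widetilde W\triangleq\int\kappa(\xi)^{-1}\mathbf 1_{\{\kappa(\xi)>0\}}\dd y$ is a Brownian motion. So $(\xi,y)$ is a nonzero solution of \eqref{sde}. Independent processes $W$ and $L$ can be added on a product space. \qed

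\section{Stochastic Incompressible Case}\label{S-inc}

\subsection{Local and Long-time Results}

\begin{Theorem}[\textbf{Well-posedness and the Feller property}]\label{T-inc}
Let $s>d/2+1$ and $\Gamma\ge0$. Let $\Pi\Q_1,\Pi\Q_2$ be admissible on the scale $\Hdiv^r$, and let $\widetilde h$ satisfy Assumption \ref{H-Z}. Then conclusions \textup{(1)--(3)} of Theorem \ref{T-abs} hold for \eqref{incomp} in $\Hdiv^s$. If all solutions are global, then $u_0\mapsto\E\varphi(u(t;u_0))$ is continuous on $\Hdiv^s$ for every bounded continuous $\varphi:\Hdiv^s\to\R$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{T-abs} with $A_j(u)=u_j\I$. The last assertion follows from part (2).
\end{proof}

We now turn to the additively forced equation
\begin{equation}\label{add}
\mathrm du+\big[\Pi(u\cdot\nabla)u+\Gamma u\big]\dd t=\mathrm d\Xi\qquad\text{on }\T^2 .
\end{equation}

\begin{Hypothesis}\label{H-add}
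For some $s>2$, $\Xi$ is a L\'evy process in $\Hdiv^{s+1}(\T^2)$, and $\E\exp\big(\lambda_0\sup_{t\le1}\|\Xi(t)\|_{s+1}\big)<\infty$ for some $\lambda_0>0$.
\end{Hypothesis}

By Fernique's theorem, every Wiener process in $\Hdiv^{s+1}$ satisfies this assumption. Let $\mathcal Y\triangleq\{u\in\Hdiv^0:\curl u\in L^\infty\}$, with the topology of $L^2$.

For each path of $\Xi$, the difference $u-\Xi$ solves a deterministic Euler equation with additional terms whose coefficients are locally bounded in $H^{s+1}$. We use the classical theory of this equation \cite{Yud,MB}; see also \cite{BF,GV}. Each $u_0\in\mathcal Y$ has a unique global solution $u(t;u_0)$ with locally bounded vorticity, and this solution is locally bounded in $H^s$ if $u_0\in H^s$. Let $\mathscr P_t$ be the resulting Markov semigroup on $\mathcal Y$.

\begin{Theorem}[\textbf{Unique ergodicity under unbounded forcing}]\label{T-erg}
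Under Assumption \ref{H-add}, there is $\Gamma_0>0$ such that the following hold for all $\Gamma\ge\Gamma_0$.
\begin{enumerate}
\item Equation \eqref{add} has exactly one invariant probability measure $\mu$ on $\mathcal Y$, and $\mu(\Hdiv^s)=1$.
\item For every $u_0\in\mathcal Y$, the law of $u(t;u_0)$ converges weakly to $\mu$ as $t\to\infty$.
\item There is an almost surely finite random variable $C_*$ such that
\[
\|u(t;u_0)-u(t;0)\|_0\le C_*e^{-\Gamma t/2}\|u_0\|_0\qquad\text{for all }t\ge0,\ u_0\in\mathcal Y .
\]
\end{enumerate}
If $\Xi$ is a nonzero centered Wiener process, one can take $\Gamma_0=C_s\mathcal E^{1/3}$, where $\mathcal E\triangleq\E\|\Xi(1)\|_{s+1}^2$.
\end{Theorem}

\begin{Remark}
The measure $\mu$ is not a Dirac mass unless $\Xi$ is deterministic. Indeed, a constant solution of \eqref{add} determines $\Xi$.
\end{Remark}

\subsection{Proof of Theorem \ref{T-erg}}

We extend $\Xi$ to $\R$ with stationary independent increments. The constants $C,C_1,C_2$ below depend only on $s$.

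\paragraph{Step 1: Decomposition of the Noise.}
For $j\in\Z$, partition $[j,j+1]$ by starting from $j$ and passing from a point $t$ to the point
\[
(j+1)\wedge\inf\{t'>t:\|\Xi(t')-\Xi(t)\|_{s+1}\ge1\}.
\]
Each partition is finite. Let $(t_k)_{k\in\Z}$ list all the points in increasing order, and set
\[
\Delta_k\triangleq\Xi(t_k)-\Xi(t_{k-1}),\qquad z(t)\triangleq\Xi(t)-\Xi(t_k)\ \text{ on }[t_k,t_{k+1}),\qquad S_j\triangleq\sum_{j<t_k\le j+1}\|\Delta_k\|_{s+1}.
\]
Then $\|z\|_{s+1}\le1$, and $z$ vanishes at the integers. The $S_j$ are independent and identically distributed. We claim that
\begin{equation}\label{expS}
\E e^{\lambda S_0}\le K\qquad\text{for some }\lambda>0\text{ and }K<\infty .
\end{equation}

Let $T_0\triangleq0$ and $T_{k+1}\triangleq(T_k+1)\wedge\inf\{t>T_k:\|\Xi(t)-\Xi(T_k)\|_{s+1}\ge1\}$. Let $O_k$ be the supremum of $\|\Xi-\Xi(T_{k-1})\|_{s+1}$ on $[T_{k-1},T_k]$. By the strong Markov property, the pairs $(O_k,T_k-T_{k-1})$ are independent and identically distributed. Since $T_1>0$, dominated convergence gives $q\triangleq\E e^{\lambda O_1-T_1}<1$ for small $\lambda>0$.

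If $n$ is the first index with $T_n\ge1$, then $T_n\le2$ and $S_0\le O_1+\dots+O_n$. Summing over the possible values of $n$ gives $\E e^{\lambda S_0}\le e^2\sum_{n\ge1}q^n$. This proves \eqref{expS}.

\paragraph{Step 2: A Pathwise Lipschitz Bound.}
For an integer $i\ge0$, let $u=u^{(i)}$ be the solution with $u(-i)=0$. Put $v\triangleq u-z$, $w\triangleq\curl v$ and $a\triangleq\|\nabla u\|_{L^\infty}$. Then $w(-i)=0$ and
\[
\partial_tw+u\cdot\nabla w+\Gamma w=F+\sum_{t_k>-i}(\curl\Delta_k)\,\delta_{t_k},\qquad F\triangleq-u\cdot\nabla\curl z-\Gamma\curl z .
\]
Fix $0<\alpha<\min\{1,s-2\}$ and let $\Gamma\ge2$. Since $\|u\|_{C^\alpha}\le C\|\curl u\|_{L^\infty}$, we have
\begin{equation}\label{Fbound}
\|F\|_{C^\alpha}\le C(\|w\|_{L^\infty}+\Gamma).
\end{equation}

Let $\Phi_{r,t}$ be the flow of $u$ from time $t$ back to time $r$. It preserves area, and its Lipschitz constant is at most $\exp\int_r^ta$. For $g\in C^\alpha$ of mean zero, \eqref{log} therefore gives
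\[
\|\nabla\curl^{-1}(g\circ\Phi_{r,t})\|_{L^\infty}\le C\|g\|_{C^\alpha}\Big(1+\int_r^ta\Big).
\]
We apply this to each term in Duhamel's formula
\[
w(t)=\int_{-i}^te^{-\Gamma(t-r)}F(r)\circ\Phi_{r,t}\dd r+\sum_{-i<t_k\le t}e^{-\Gamma(t-t_k)}(\curl\Delta_k)\circ\Phi_{t_k,t}.
\]
Define
\begin{align*}
m_0(t)&\triangleq\int_{-i}^te^{-\Gamma(t-r)}\|F(r)\|_{C^\alpha}\dd r+\sum_{-i<t_k\le t}e^{-\Gamma(t-t_k)}\|\curl\Delta_k\|_{C^\alpha},\\
m_1(t)&\triangleq\int_{-i}^te^{-\Gamma(t-r)}a(r)m_0(r)\dd r .
\end{align*}
After exchanging the order of integration, we obtain
\begin{equation}\label{volterra}
\|w\|_{L^\infty}\le m_0,\qquad a\le C(1+m_0+m_1).
\end{equation}

By \eqref{Fbound}, $m_0'\le(C-\Gamma)m_0+C\Gamma$ between the times $t_k$. For $\Gamma\ge2C$ it follows that
\[
1+m_0\le C\overline m_0,\qquad\overline m_0(t)\triangleq1+\sum_{t_k\le t}e^{-\Gamma(t-t_k)/2}\|\Delta_k\|_{s+1}.
\]
Next, \eqref{volterra} gives $m_1'=am_0-\Gamma m_1\le(C_1\overline m_0-\Gamma)m_1+C_1\overline m_0^{\,2}$. Consequently,
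\begin{equation}\label{abar}
1+a(t)\le\overline a(t)\triangleq C\overline m_0(t)+C\int_{-\infty}^t\overline m_0(r)^2\exp\Big(\int_r^t(C_1\overline m_0-\Gamma)\Big)\dd r .
\end{equation}
The process $\overline a$ depends only on the noise, and not on $i$.

\paragraph{Step 3: The Mean of the Bound.}
Since $\Gamma\ge2$, for $r\le t$ we have
\[
\overline m_0(r)\le1+\sum_{j<r}c_jS_j,\qquad\int_r^t\overline m_0\le t-r+\frac2\Gamma\sum_{j<t}c_jS_j,\qquad c_j\triangleq\min\{1,e^{j+1-r}\}.
\]
Here $\sum_{j<t}c_j\le t-r+4$. The first inequality bounds $\E\,\overline m_0(r)^4$ in terms of $\lambda$ and $K$. If $\Gamma\ge4C_1/\lambda$, then independence, Jensen's inequality and \eqref{expS} give
\[
\E\exp\Big(2C_1\int_r^t\overline m_0\Big)\le e^{2C_1(t-r)}K^{t-r+4}.
\]
Suppose also that $\Gamma\ge C_1+\log K+1$. The Cauchy--Schwarz inequality in \eqref{abar} yields $\sup_t\E\,\overline a(t)\le\Gamma_1$, where $\Gamma_1=\Gamma_1(s,\lambda,K)$ is \emph{independent of $\Gamma$}.

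The sequence $\int_j^{j+1}\overline a$ is stationary and ergodic, since it is a shift-equivariant function of the independent unit blocks of noise. By Birkhoff's theorem,
\begin{equation}\label{birk}
\limsup_{t\to\infty}\frac1t\int_0^t\overline a\le\Gamma_1,\qquad\limsup_{t\to\infty}\frac1t\int_{-t}^0\overline a\le\Gamma_1\qquad\text{a.s.}
\end{equation}
By the Borel--Cantelli lemma, $S_j+\overline m_0(j)=O(|j|)$ almost surely as $|j|\to\infty$.

\paragraph{Step 4: Contraction and the Pull-back Limit.}
Let $u$ be a solution in $H^s$ and $u'$ a solution in $\mathcal Y$, with the same noise. The energy estimate for their difference gives
\begin{equation}\label{ws}
\|u'(t)-u(t)\|_0\le\|u'(r)-u(r)\|_0\exp\int_r^t(\|\nabla u\|_{L^\infty}-\Gamma)\dd t'.
\end{equation}
Let $\Gamma>2\Gamma_1$. Taking $u=u^{(0)}$ and using \eqref{birk} proves part (3). Similarly,
\[
\|u^{(i+1)}(0)-u^{(i)}(0)\|_0\le C\overline m_0(-i)\exp\int_{-i}^0(\overline a-\Gamma),
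\]
which is summable in $i$. Hence $u^{(i)}(0)$ converges almost surely in $L^2$ to a limit $u_*$.

We next show that $u_*\in H^s$. Between the times $t_k$, the function $v=u^{(i)}-z$ solves
\[
\partial_tv+\Pi(u^{(i)}\cdot\nabla)v+\Gamma v=-\Pi(u^{(i)}\cdot\nabla)z-\Gamma z .
\]
By \eqref{KP}, $y\triangleq1+\|v\|_s$ satisfies $y'\le(C_2\overline a-\Gamma)y+2\Gamma$. At $t_k$ it increases by at most $\|\Delta_k\|_s$. Therefore
\[
\sup_i\|u^{(i)}(0)\|_s\le\sum_{j<0}(1+2\Gamma+S_j)\exp\Big(C_2\int_j^0\overline a-\Gamma(|j|-1)\Big).
\]
By \eqref{birk}, this is finite when $\Gamma>C_2\Gamma_1$. Thus $u_*\in\Hdiv^s$ almost surely. All our conditions on $\Gamma$ hold for $\Gamma\ge\Gamma_0(s,\lambda,K)$.

\paragraph{Step 5: Conclusion.}
Let $\mu$ be the law of $u_*$, and let $\varphi$ be bounded and Lipschitz on $L^2$. The variables $u^{(i)}(0)$ and $u(i;0)$ have the same law. By part (3), $\mathscr P_i\varphi(u_0)\to\mu(\varphi)$ along the integers, for every $u_0\in\mathcal Y$. By \eqref{ws}, the function $\mathscr P_t\varphi$ on $\mathcal Y$ is continuous at each point of $\Hdiv^s$. Hence
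\[
\mu(\mathscr P_t\varphi)=\lim_i\E\,\mathscr P_t\varphi(u^{(i)}(0))=\lim_i\mathscr P_t\mathscr P_i\varphi(0)=\mu(\varphi),
\]
and $\mu$ is invariant. Part (3) now gives
\[
|\mathscr P_t\varphi(u_0)-\mu(\varphi)|\le\int|\mathscr P_t\varphi(u_0)-\mathscr P_t\varphi(u_0')|\,\mu(\mathrm du_0')\to0\qquad\text{as }t\to\infty .
\]
This proves part (2). Integrating against any other invariant measure proves uniqueness.

Finally, let $\Xi$ be a centered Wiener process with $\mathcal E=1$. Then $O_1\le1$, and $\p(T_1\le1/2)\le1/2$ by Doob's inequality. For $\lambda=1/10$ we get $q\le e^\lambda(1+e^{-1/2})/2<0.9$. So $\lambda$ and $K$ are absolute constants, and $\Gamma_0$ depends only on $s$. The substitution $u\mapsto\varepsilon^{-1}u(\cdot/\varepsilon)$ changes $(\Gamma,\mathcal E)$ into $(\Gamma/\varepsilon,\mathcal E/\varepsilon^3)$. Taking $\varepsilon=\mathcal E^{1/3}$ gives the general case. \qed

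\section{Discussion and Open Problems}\label{S-open}

Theorem \ref{T-erg} assumes no non-degeneracy of the noise. In this generality, a condition on $\Gamma$ is necessary, as an argument going back to Golovkin \cite{Gol} shows. Write $\mathsf B(u,v)\triangleq\Pi(u\cdot\nabla)v$. The Euler equations linearized at a suitable Kolmogorov flow $V$ on $\T^2$ have a positive eigenvalue with a smooth real eigenfunction $\phi$ \cite{FSV}. After multiplying $V$ by a constant, we have
\[
\mathsf B(V,\phi)+\mathsf B(\phi,V)+\Gamma\phi=0 .
\]
Then $V+\phi$ and $V-\phi$ are both stationary solutions of \eqref{add} for the deterministic L\'evy process $\Xi(t)=t\{\mathsf B(V,V)+\mathsf B(\phi,\phi)+\Gamma V\}$.

This example says nothing about non-degenerate noise. For such noise and arbitrary $\Gamma>0$, Shirikyan's problem remains open. Our proof needs the mean of $\|\nabla u\|_{L^\infty}$ to be smaller than $\Gamma$, and it gives no such bound for weak damping. We also leave open the question in \cite[Section 8.3]{KTW} on global regularity in two dimensions with nonlocal amplitudes. For that problem, Theorem \ref{T-inc} shows that blow-up requires $\int_0^{\tau^*}\|\nabla u\|_{L^\infty}\dd t=\infty$ or $\sup_{t<\tau^*}\|u\|_{L^\infty}=\infty$.

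\appendix
\section{Auxiliary Results}

\subsection{Deterministic Estimates}

The following estimates are standard; see \cite{BCD,Kato,KP}. Let $s>d/2+1$ and $\sigma>d/2$. Then
\begin{align}
\|fg\|_r&\le C\|f\|_\sigma\|g\|_r,\qquad|r|\le\sigma,\label{prod}\\
\|[\D^r,f]\partial_jg\|_0&\le C\|f\|_s\|g\|_r,\qquad0\le r\le s,\label{comm}\\
\|[\D^s,f]\partial_jg\|_0&\le C\big(\|\nabla f\|_{L^\infty}\|g\|_s+\|f\|_s\|\nabla g\|_{L^\infty}\big),\label{KP}\\
\|[J_n,f]\partial_jg\|_0&\le C\|\nabla f\|_{L^\infty}\|g\|_0 .\label{fried}
\end{align}
For a smooth function $\Phi$ and $0\le r\le s$,
\begin{equation}\label{moser}
\|\Phi(f)-\Phi(0)\|_s\le C(\|f\|_{L^\infty})\|f\|_s,\qquad\|\Phi(f)-\Phi(g)\|_r\le C(\|f\|_s+\|g\|_s)\|f-g\|_r,
\end{equation}
where $C(\cdot)$ denotes an increasing function. For $g\in C^\alpha(\T^2)$ of mean zero, with $0<\alpha<1$,
\begin{equation}\label{log}
\|\nabla\curl^{-1}g\|_{L^\infty}\le C\|g\|_{L^\infty}\Big(1+\log\frac{\|g\|_{C^\alpha}}{\|g\|_{L^\infty}}\Big).
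\end{equation}

\subsection{A Stochastic Gr\"onwall Lemma}

This is a variant of a lemma of Glatt-Holtz and Ziane \cite{GZ}.

\begin{Lemma}\label{L-gron}
Let $\tau$ be a bounded stopping time. Let $Y\ge0$ be adapted and c\`adl\`ag, and let $k\ge0$ be progressively measurable with $\int_0^\tau k\le M$. Let $a\ge0$ be a random variable, and let $\MM$ be a locally square integrable martingale with $\MM_0=0$. Suppose that, for $t\le\tau$,
\[
Y_t\le a+\int_0^tkY+\MM_t,\qquad\langle\MM\rangle_t\le\Big(a+\sup_{[0,t)}Y\Big)\Big(a+\int_0^tkY\Big).
\]
Then $\E\sup_{[0,\tau]}Y\le C_M\,\E a$.
\end{Lemma}

\begin{proof}
We may assume that $\E a<\infty$. By stopping, we may also assume that $Y$ is bounded on $[0,\tau)$. For a stopping time $\sigma\le\tau$, put $y(\sigma)\triangleq\E\sup_{[0,\sigma]}Y$. Lenglart's inequality gives $\E\sup_{[0,\sigma]}|\MM|\le3\E\langle\MM\rangle_\sigma^{1/2}$. So $y(\sigma)$ is finite, and Young's inequality gives $y(\sigma)\le C_0\E(a+\int_0^\sigma kY)$ with an absolute constant $C_0$.

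Let $\sigma_i\triangleq\tau\wedge\inf\{t:\int_0^tk\ge i/(2C_0)\}$. Then $y(\sigma_0)\le\E a$ and
\[
y(\sigma_i)\le C_0\E a+C_0My(\sigma_{i-1})+\tfrac12y(\sigma_i).
\]
Since $\sigma_i=\tau$ for $i>2C_0M$, induction completes the proof.
\end{proof}

\end{document}
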